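\documentclass{amsart}

\usepackage{amsmath,amssymb,combelow,enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{example}[subsection]{Example}

\def\fg{{\mathfrak{g}}}
\def\fm{{\mathfrak{m}}}
\def\BC{{\mathbb{C}}}
\def\BN{{\mathbb{N}}}
\def\BZ{{\mathbb{Z}}}
\def\CE{{\mathcal{E}}}
\def\CF{{\mathcal{F}}}
\def\CO{{\mathcal{O}}}
\def\CS{{\mathcal{S}}}
\def\CT{{\mathcal{T}}}
\def\ph{\varphi}
\def\br{{\mathbf{r}}}
\def\bpsi{{\boldsymbol{\psi}}}
\def\bm{{\boldsymbol{m}}}
\def\bn{{\boldsymbol{n}}}
\def\bx{{\boldsymbol{x}}}
\def\by{{\boldsymbol{y}}}
\def\bzero{{\boldsymbol{0}}}
\def\ochi{\mathring{\chi}}
\def\oJ{\mathring{J}}
\def\oL{\mathring{L}}
\def\oCS{\mathring{\CS}}
\def\omu{\mathring{\mu}}
\def\onu{\mathring{\nu}}
\def\tM{\widetilde{M}}
\DeclareMathOperator{\Sym}{Sym}
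\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{\mathbf{ord}}

\begin{document}

\title{Factoring $q$-characters before symmetrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Negu\cb t's factorization theorem for $q$-characters in category $\CO$, for the quantum loop algebra of any Kac-Moody Lie algebra. We remove the symmetry condition from the shuffle algebra, and impose it only at the very end. The factorization is then induced by ordinary multiplication of rational functions. The argument shows more generally that multiplicities factor whenever the spectral parameters split into two unlinked groups.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Category $\CO$}

Let $\fg$ be a Kac-Moody Lie algebra with symmetrized Cartan matrix $(d_{ij})_{i,j \in I}$, and suppose that $q \in \BC^*$ is not a root of unity. A \textbf{rational $\ell$-weight} is a tuple $\bpsi = (\psi_i(z))_{i \in I}$ of rational functions which are regular and non-zero at $\infty$. For $\fg$ of finite type, these tuples index the simple objects $L(\bpsi)$ of the Hernandez-Jimbo category $\CO$ (\cite{HJ}). Negu\cb t (\cite{NCat}) constructed $L(\bpsi)$ for every $\fg$, as a quotient of a space of symmetric rational functions. He also introduced a further quotient $\oL(\bpsi)$, which agrees with $L(\bpsi)$ in finite type. We recall both in Section \ref{sec:shuffle}.

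\subsection{$q$-characters}

The $q$-character (\cite{FR}) of $\oL(\bpsi)$ is the generating series
\begin{equation}
\label{eqn:character}
\chi_q(\oL(\bpsi)) = [\bpsi] \sum_{\bn \in \BN^I} \sum_{\bx \in \BC^{\bn}} \omu^{\bpsi}_{\bx} \prod_{i \in I} \prod_{a=1}^{n_i} A_{i,x_{ia}}^{-1}, \qquad A_{i,c}^{-1} = \left[ \left( \frac {z-cq^{d_{ij}}}{zq^{d_{ij}}-c} \right)_{j \in I} \right]
\end{equation}
Here $0 \in \BN$, $\BC^{\bn} = \prod_{i \in I} \BC^{n_i}/S_{n_i}$, and the symbols in square brackets multiply componentwise. The multiplicities $\omu^{\bpsi}_{\bx}$ are defined in Subsection \ref{sub:multiplicities}, along with certain integers $\onu^{\br}_{\bn}$ which depend only on $\br \in \BZ^I$ and $\bn \in \BN^I$. Write $[-\bn] = \prod_{i} A_{i,0}^{-n_i}$, and let $\ord \bpsi \in \BZ^I$ record the pole order of each $\psi_i$ at $0$. Our goal is a simple proof of the main result of \cite{NCat}.

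\begin{theorem}[{\cite[Theorem 1.3]{NCat}}]
\label{thm:main}
For every Kac-Moody $\fg$, every rational $\ell$-weight $\bpsi$, all $\bm \leq \bn$ in $\BN^I$ and all $\by \in (\BC^*)^{\bm}$, we have
\begin{equation}
\label{eqn:main}
\omu^{\bpsi}_{(\by,\bzero_{\bn-\bm})} = \omu^{\bpsi}_{\by} \, \onu^{\ord \bpsi}_{\bn-\bm}
\end{equation}
Thus, if $\chi_q^{\neq 0}(\oL(\bpsi))$ denotes the sum of the terms of \eqref{eqn:character} with $\bx \in (\BC^*)^{\bn}$, then
\begin{equation}
\label{eqn:main series}
\chi_q(\oL(\bpsi)) = \chi_q^{\neq 0}(\oL(\bpsi)) \cdot \ochi^{\ord \bpsi}, \qquad \text{where } \ochi^{\br} = \sum_{\bn \in \BN^I} \onu^{\br}_{\bn} [-\bn]
\end{equation}
\end{theorem}

\noindent The point $0$ plays no special role in our argument. Call $\bx' \in \BC^{\bn'}$ and $\bx'' \in \BC^{\bn''}$ \textbf{unlinked} if
\begin{equation}
\label{eqn:unlinked}
x'_{ia} \notin \left\{ x''_{jb}, \ q^{d_{ij}} x''_{jb}, \ q^{-d_{ij}} x''_{jb} \right\} \qquad \text{for all } i,a,j,b
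\end{equation}
Since $\by$ and $\bzero_{\bn-\bm}$ are unlinked, Theorem \ref{thm:main} will follow from the next result.

\begin{theorem}
\label{thm:unlinked}
For every Kac-Moody $\fg$, every rational $\ell$-weight $\bpsi$ and all unlinked $\bx'$ and $\bx''$, we have $\omu^{\bpsi}_{(\bx',\bx'')} = \omu^{\bpsi}_{\bx'} \, \omu^{\bpsi}_{\bx''}$.
\end{theorem}

\subsection{Earlier work}

In finite type, special cases of \eqref{eqn:main series} predate \cite{NCat}; see \cite{HL, H} and the account in \cite{HN}. The factorization is also known for $L(\bpsi)$ itself (\cite{NCat, NChar}, see \cite[Subsection 1.1]{HN}) and for more general quantum loop algebras (\cite{NNew}). Hernandez-Negu\cb t (\cite{HN}) identified the non-zero part with the $q$-character of a simple module over a shifted quantum loop algebra.

\medskip

\noindent The proof in \cite[Subsection 5.9]{NCat} compares the two sides of \eqref{eqn:main} by expanding a symmetric function as a power series, with one group of variables much larger than the other. This requires three further arguments.

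\begin{enumerate}[leftmargin=*]
\item The target of the expansion is determined from the compatibility between the Drinfeld coproduct and slopes.
\item One of the two tensor factors loses its slope condition. A second isomorphism, based on the slope factorization of the shuffle algebra, restores it.
\item Surjectivity is proved by constructing approximate preimages as shuffle products with two large auxiliary exponents, and then using triangularity in the degree.
\end{enumerate}

\noindent Shuffle products with large exponents also appear in the version of the argument in \cite{NNew}. We will need none of these three steps.

\subsection{Shuffle algebras without symmetry}

We place the space of symmetric functions that underlies $\oL(\bpsi)$ inside a space $\CF_X$ of non-symmetric ones, with variables indexed by a set $X$. The proof then consists of three observations.

\begin{itemize}[leftmargin=*]
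\item If $X = X' \sqcup X''$, then $\CF_X$ and $\CF_{X'} \otimes \CF_{X''}$ agree up to explicit linear factors.
\item We have $\omu^{\bpsi}_{\bx} = \dim M(x)^{W(x)}$, where $x \in \BC^X$ is a lift of $\bx$, the group $W(x)$ is its stabilizer, and $M(x)$ is a quotient of $\CF_X$ supported at $x$.
\item If $x = (x',x'')$ is unlinked, the linear factors are invertible at $x$. Hence $M(x) \cong M(x') \otimes M(x'')$, while $W(x) = W(x') \times W(x'')$.
\end{itemize}

\noindent Several ingredients are borrowed. The description of a shuffle algebra as the symmetric part of a module generated by products of zeta functions is found in \cite[Section 3]{NArb}. Lemma \ref{lem:integral} is from \cite{NCat}, as is the idea of separating iterated residues by means of polynomials. The principle that quantum groups factor over configuration spaces goes back at least to \cite{BFS}. We prove everything that we use, starting from the definitions.

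\subsection{Plan of the paper}

Section \ref{sec:shuffle} contains the definitions. Theorems \ref{thm:main} and \ref{thm:unlinked} are proved in Section \ref{sec:characters}. Section \ref{sec:simple} is a complement, in which the same argument is applied to $L(\bpsi)$.

\section{Shuffle algebras}
\label{sec:shuffle}

\subsection{Basic definitions}

Fix a rational $\ell$-weight $\bpsi$. A \textbf{colored set} of degree $\bn \in \BN^I$ is a finite set $X$ with a map $X \rightarrow I$, $s \mapsto i_s$, whose fiber over $i$ has $n_i$ elements. We write $\BC[z_X] \subset \BC[z_X^{\pm 1}] \subset \BC(z_X)$ for the polynomials, Laurent polynomials and rational functions in variables $\{z_s\}_{s \in X}$. Let $W_X$ be the group of color-preserving permutations of $X$, so that $\BC^{\bn} = \BC^X/W_X$, and let $\Sym = \sum_{w \in W_X} w$. For $s \neq t$ in $X$ and any total order $\sigma$ on $X$, put
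$$
\zeta(s,t) = \frac {z_s - q^{-d_{i_si_t}} z_t}{z_s-z_t}, \qquad \zeta_\sigma = \prod_{s <_\sigma t} \zeta(s,t), \qquad \omega_\sigma = \frac {\prod_{s \in X} z_s^{-1} \psi_{i_s}(z_s)}{\prod_{s <_\sigma t} \zeta(t,s)}
$$
Given $\sigma$, we number the elements of $X$ as $1,\dots,n$ in increasing order, and set
$$
\int_\sigma \Phi = \int_{1 \ll |z_1| \ll \dots \ll |z_n|} \Phi \prod_{a=1}^n \frac {dz_a}{2\pi \sqrt{-1}}, \qquad \Res_{\sigma,x} \Phi = \underset{z_n = x_n}{\Res} \dots \underset{z_1=x_1}{\Res} \Phi
$$
for $\Phi \in \BC(z_X)$ and $x \in \BC^X$. The contours are circles centered at $0$.

\medskip

\noindent For $Y \subseteq X$, let $v_Y(\Phi)$ be the order of vanishing of $\Phi$ at $\xi = 0$ after the substitution $z_s \mapsto \xi z_s$ for all $s \in Y$. This is a valuation on $\BC(z_X)$. It is non-negative on polynomials, and $v_Y(\zeta(s,t)) = 0$ for all $s \neq t$.

\subsection{The shuffle algebra}

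The two halves of the quantum loop algebra are realized as shuffle algebras $\CS^\pm = \oplus_{\bn} \CS_{\pm \bn}$ (\cite{E, FO}; our conventions are those of \cite{NCat}), generated by elements $e_{i,d}$ and $f_{i,d}$ respectively. By definition, both $\CS_{\bn}$ and $\CS_{-\bn}$ are the linear span of the functions
\begin{equation}
\label{eqn:span}
e_{i_1,d_1} \dots e_{i_n,d_n} = \Sym \left[ z_1^{d_1} \dots z_n^{d_n} \zeta_\sigma \right] = f_{i_n,d_n} \dots f_{i_1,d_1}
\end{equation}
for all total orders $\sigma$ and all $d_1,\dots,d_n \in \BZ$. Let $\oCS_{\geq 0|\bn} \subseteq \CS_{\bn}$ be the span of those with $d_1,\dots,d_n \geq 0$. The elements of \textbf{slope} $\geq 0$ and $<0$ form the subspaces
\begin{align*}
\CS_{\geq 0|\bn} &= \left\{ E \in \CS_{\bn} \ \big| \ v_Y(E) \geq 0 \text{ for all non-empty } Y \subseteq X \right\} \\
\CS_{<0|-\bn} &= \left\{ F \in \CS_{-\bn} \ \big| \ v_Y(F) > 0 \text{ for all non-empty } Y \subseteq X \right\}
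\end{align*}

\subsection{The pairing}

After adjoining Cartan currents $\ph_i^\pm(z)$, the algebras $\CS^\pm$ become topological Hopf algebras, with antipode $S$ and a Hopf pairing $\langle \cdot,\cdot \rangle$. We need this structure only in order to read the definition of $\oL(\bpsi)$. In terms of $e_i(z) = \sum_d e_{i,d}z^{-d}$, its defining formulas include
\begin{align}
\big\langle e_{i_1}(z_1) \dots e_{i_n}(z_n), F \big\rangle &= \frac F{\prod_{a<b} \zeta(b,a)}, && |z_1| \gg \dots \gg |z_n| \label{eqn:pairing} \\
\ph^+_{i_b}(z_b) e_{i_a}(z_a) &= e_{i_a}(z_a) \ph^+_{i_b}(z_b) \frac {\zeta(b,a)}{\zeta(a,b)}, && |z_a| \ll |z_b| \label{eqn:commute} \\
S^{-1}(e_i(z)) &= - e_i(z) \ph_i^+(z)^{-1} \label{eqn:antipode}
\end{align}
for $F \in \CS_{-\bn}$, with rational functions expanded in the indicated regions. The axioms of a Hopf pairing give $\langle E,S(F) \rangle = \langle S^{-1}(E),F \rangle$ and $\langle E \ph_i^+(z)^{-1},F \rangle = \langle E,F \rangle$. Let $\Psi = \prod_{s \in X} \psi_{i_s}(z_s)$, expanded at $\infty$ in each variable.

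\begin{lemma}[{cf. \cite[Lemma 3.10]{NCat}}]
\label{lem:integral}
For all $\sigma$, all $g \in \BC[z_X^{\pm 1}]$ and $F \in \CS_{-\bn}$,
$$
\big\langle \Sym [g \zeta_\sigma] \Psi, S(F) \big\rangle = (-1)^n \int_\sigma gF\omega_\sigma
$$
\end{lemma}

\begin{proof}
Since $S^{-1}$ reverses products, \eqref{eqn:commute} and \eqref{eqn:antipode} give
$$
S^{-1} \big( e_{i_1}(z_1) \dots e_{i_n}(z_n) \big) = (-1)^n e_{i_n}(z_n) \dots e_{i_1}(z_1) \prod_{a} \ph_{i_a}^+(z_a)^{-1} \prod_{a<b} \frac {\zeta(a,b)}{\zeta(b,a)}
$$
Pair this with $F$, using \eqref{eqn:pairing} for the reversed order. We obtain
$$
\big\langle e_{i_1}(z_1) \dots e_{i_n}(z_n), S(F) \big\rangle = \frac {(-1)^n F}{\prod_{a<b} \zeta(b,a)}, \qquad |z_1| \ll \dots \ll |z_n|
$$
Now multiply both sides by $g\Psi$ and take constant terms.
\end{proof}

\subsection{The multiplicities}
\label{sub:multiplicities}

Following \cite{NCat}, let $\oJ(\bpsi)_{\bn}$ be the set of $F \in \CS_{<0|-\bn}$ such that $\langle E\Psi,S(F) \rangle = 0$ for all $E \in \oCS_{\geq 0|\bn}$. Define $J(\bpsi)_{\bn}$ in the same way, with $E \in \CS_{\geq 0|\bn}$. The graded pieces of $\oL(\bpsi)$ and $L(\bpsi)$ are
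$$
\oL(\bpsi)_{\bn} = \CS_{<0|-\bn} \big/ \oJ(\bpsi)_{\bn} \qquad \text{and} \qquad L(\bpsi)_{\bn} = \CS_{<0|-\bn} \big/ J(\bpsi)_{\bn}
$$
We will see along the way that these are finite-dimensional modules over $\BC[z_X]^{W_X}$. The dimensions of their generalized eigenspaces at $\bx \in \BC^{\bn}$ are denoted by $\omu^{\bpsi}_{\bx}$ and $\mu^{\bpsi}_{\bx}$, respectively. Finally, $\onu^{\br}_{\bn}$ is the codimension in $\CS_{<0|-\bn}$ of the set of $F$ such that
\begin{equation}
\label{eqn:nu}
\Res_{\sigma,0} \frac {gF \prod_{s \in X} z_s^{-r_{i_s}-1}}{\prod_{s <_\sigma t} \zeta(t,s)} = 0 \qquad \text{for all } \sigma \text{ and all } g \in \BC[z_X]
\end{equation}

\section{Characters and residues}
\label{sec:characters}

\subsection{Removing the symmetry}

Consider the following $\BC[z_X]$-modules:
\begin{align*}
\CT_X &= \sum_\sigma \zeta_\sigma \, \BC[z_X^{\pm 1}] \ \subset \ \BC(z_X) \\
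\CF_X &= \left\{ F \in \CT_X \ \big| \ v_Y(F) > 0 \text{ for all non-empty } Y \subseteq X \right\} \\
K_X &= \left\{ F \in \CF_X \ \big| \ \textstyle\int_\sigma gF\omega_\sigma = 0 \text{ for all } \sigma \text{ and all } g \in \BC[z_X] \right\}
\end{align*}
All three are preserved by $W_X$, which merely permutes the total orders. By \eqref{eqn:span}, we have $\CS_{\pm \bn} = \Sym \CT_X = \CT_X^{W_X}$. Hence $\CS_{<0|-\bn} = \CF_X^{W_X}$, and Lemma \ref{lem:integral} says that $\oJ(\bpsi)_{\bn} = K_X^{W_X}$. Taking invariants of a finite group is exact over $\BC$, so
\begin{equation}
\label{eqn:invariants}
\oL(\bpsi)_{\bn} = \left( \CF_X / K_X \right)^{W_X}
\end{equation}
For a partition $X = X' \sqcup X''$, we regard $\BC(z_{X'}) \otimes \BC(z_{X''})$ as a subring of $\BC(z_X)$ via multiplication, and we put
$$
Z = \prod_{s \in X', \, t \in X''} \zeta(s,t), \qquad D = \prod_{s \in X', \, t \in X''} (z_s-z_t)
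$$

\begin{lemma}
\label{lem:sandwich}
We have $Z \cdot (\CF_{X'} \otimes \CF_{X''}) \subseteq \CF_X$ and $D \cdot \CF_X \subseteq \CF_{X'} \otimes \CF_{X''}$.
\end{lemma}

\begin{example}
Take $\fg = \mathfrak{sl}_2$, $X' = \{1\}$ and $X'' = \{2\}$. Then
$$
\CF_{X'} \otimes \CF_{X''} = z_1z_2 \, \BC[z_1,z_2] \qquad \text{and} \qquad \CF_X = \frac {z_1z_2}{z_1-z_2} \, \BC[z_1,z_2]
$$
The pole disappears upon taking invariants, which gives $\CS_{<0|-2} = z_1z_2 \, \BC[z_1,z_2]^{S_2}$.
\end{example}

\begin{proof}[Proof of Lemma \ref{lem:sandwich}]
For total orders $\sigma'$ on $X'$ and $\sigma''$ on $X''$, we have $Z \zeta_{\sigma'} \zeta_{\sigma''} = \zeta_\sigma$, where $\sigma$ is $\sigma'$ followed by $\sigma''$. Thus $ZF'F'' \in \CT_X$ for all $F' \in \CF_{X'}$ and $F'' \in \CF_{X''}$. The first inclusion follows, since for non-empty $Y$
$$
v_Y(ZF'F'') = v_{Y \cap X'}(F') + v_{Y \cap X''}(F'') > 0
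$$
Next, let $\sigma$ be any total order on $X$, with restrictions $\sigma'$ and $\sigma''$. Then $D\zeta_\sigma$ is a polynomial multiple of $\zeta_{\sigma'} \zeta_{\sigma''}$. Hence for $F \in \CF_X$ we may write
$$
DF = \sum_k F'_k F''_k \in \CT_{X'} \otimes \CT_{X''}
$$
where each of the finite families $\{F_k'\}$ and $\{F_k''\}$ is linearly independent over $\BC$. The $F''_k$ remain independent over $\BC(z_{X'})$, so for non-empty $Y \subseteq X'$ the leading terms in $\xi$ cannot cancel. Therefore $\min_k v_Y(F_k') = v_Y(DF) > 0$, i.e. every $F_k'$ lies in $\CF_{X'}$. By symmetry, every $F''_k$ lies in $\CF_{X''}$.
\end{proof}

\subsection{Residues}

Call a rational function a \textbf{unit at $x$} if it is regular and non-zero at $x \in \BC^X$. We will use two elementary facts about $\Phi \in \BC(z_X)$.

\medskip

\begin{enumerate}[label=(R\arabic*),leftmargin=*]

\item \emph{If $g$ is regular at $x$ and vanishes there to high enough order (depending on $\Phi$), then $\Res_{\sigma,x}(g\Phi) = 0$. Consequently, the condition ``$\Res_{\sigma,x}(g\Phi) = 0$ for all $g \in \BC[z_X]$'' is unchanged if we multiply $\Phi$ by a unit at $x$.}

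\smallskip

\noindent Indeed, expand $\Phi$ in powers of $z_1-x_1$, then of $z_2-x_2$, and so on. Finitely many negative powers appear at each step, so only finitely many monomials have all their exponents negative. These are the only ones which contribute to $\Res_{\sigma,x}(g\Phi)$. For the second claim, replace the unit (or its inverse) by a Taylor polynomial of high order.

\medskip

\item \emph{Suppose that the denominator of $\Phi$ is a product of factors $z_s-c$ and $z_s-cz_t$, with $c \in \BC$. Then $\int_\sigma \Phi = \sum_{x \in \BC^X} \Res_{\sigma,x} \Phi$, and the summands vanish outside a finite set which depends only on the denominator.}

\smallskip

\noindent Indeed, the only poles enclosed by the $z_1$ contour are of the form $z_1 = c$. The residue at such a pole is a function of the same kind in $z_2,\dots,z_n$, whose denominator consists of the other linear factors evaluated at $z_1 = c$. We conclude by induction on $n$.

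\end{enumerate}

\medskip

\noindent For $x \in \BC^X$, let $\fm_x \subset \BC[z_X]$ be its maximal ideal, $W(x) \subseteq W_X$ its stabilizer, and $\bx \in \BC^{\bn}$ its orbit. Define $M(x) = \CF_X/K(x)$, where
$$
K(x) = \left\{ F \in \CF_X \ \big| \ \Res_{\sigma,x} (gF\omega_\sigma) = 0 \text{ for all } \sigma \text{ and all } g \in \BC[z_X] \right\}
$$

\begin{lemma}
\label{lem:local}
The $\BC[z_X]$-module $M(x)$ is finite-dimensional and killed by a power of $\fm_x$. Moreover,
\begin{equation}
\label{eqn:local}
\omu^{\bpsi}_{\bx} = \dim M(x)^{W(x)} = \dim \left( \CS_{<0|-\bn} \big/ \CS_{<0|-\bn} \cap K(x) \right)
\end{equation}
\end{lemma}

\begin{proof}
Let $V$ be the Vandermonde determinant in all the variables $z_s$. For $F \in \CF_X$, the Laurent polynomial $VF$ satisfies $v_{\{s\}}(VF) \geq 0$ for all $s$, so it is a polynomial. Thus, every integrand $gF\omega_\sigma$ has the form $h\omega_\sigma/V$ with $h \in \BC[z_X]$. By (R1) and (R2), there exist a finite set $\Sigma \subset \BC^X$ and a number $N$ such that $\Res_{\sigma,x}(h\omega_\sigma/V) = 0$ whenever $x \notin \Sigma$ or $h \in \fm_x^N$. Hence $M(x) = 0$ for $x \notin \Sigma$, and $K(x) \supseteq \CF_X \cap V^{-1}\fm_x^N$ for all $x$. This proves the first claim.

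\medskip

\noindent By the Chinese remainder theorem, there exist polynomials $\{\epsilon_x\}_{x \in \Sigma}$ such that $\epsilon_x \equiv \delta_{xy}$ modulo $\fm_y^N$ for all $y \in \Sigma$. Then (R2) gives
$$
\int_\sigma gF\omega_\sigma = \sum_{x \in \Sigma} \Res_{\sigma,x}(gF\omega_\sigma) \qquad \text{and} \qquad \Res_{\sigma,x}(gF\omega_\sigma) = \int_\sigma \epsilon_x gF\omega_\sigma
$$
so $K_X = \bigcap_x K(x)$. As $\epsilon_x$ acts on $M(y)$ by $\delta_{xy}$, we obtain an isomorphism
$$
\CF_X/K_X \xrightarrow{\sim} \bigoplus_{x \in \BC^X} M(x)
$$
Here $w \in W_X$ maps $M(x)$ onto $M(wx)$, and a symmetric polynomial $P$ acts on $M(x)$ with the single eigenvalue $P(x)$. By \eqref{eqn:invariants}, the generalized eigenspace of $\oL(\bpsi)_{\bn}$ at $\bx$ is therefore $( \bigoplus_{y \in W_X x} M(y) )^{W_X}$, which projects isomorphically onto $M(x)^{W(x)}$. This is the first equality in \eqref{eqn:local}. It also shows that the image of $\CS_{<0|-\bn}$ in $M(x)$ is exactly $M(x)^{W(x)}$, which is the second.
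\end{proof}

\subsection{The main theorem}

It remains to combine Lemmas \ref{lem:sandwich} and \ref{lem:local}.

\begin{proof}[Proof of Theorem \ref{thm:unlinked}]
Choose lifts $x' \in \BC^{X'}$ of $\bx'$ and $x'' \in \BC^{X''}$ of $\bx''$, and let $X = X' \sqcup X''$ and $x = (x',x'')$. By \eqref{eqn:unlinked}, the functions $z_s-z_t$, $\zeta(s,t)$ and $\zeta(t,s)$ are units at $x$ for all $s \in X'$ and $t \in X''$. The first inclusion of Lemma \ref{lem:sandwich} allows us to define
\begin{equation}
\label{eqn:map}
\CF_{X'} \otimes \CF_{X''} \longrightarrow M(x), \qquad \Phi \mapsto Z\Phi
\end{equation}
By the second inclusion, the image of \eqref{eqn:map} contains $ZD \cdot M(x)$. The polynomial $ZD$ does not vanish at $x$, so it acts invertibly on $M(x)$. Thus \eqref{eqn:map} is surjective.

\medskip

\noindent Let us compute its kernel. If a total order $\sigma$ on $X$ has restrictions $\sigma'$ and $\sigma''$, then $Z\omega_\sigma$ equals $\omega_{\sigma'}\omega_{\sigma''}$ times a unit at $x$. By (R1), we have $Z\Phi \in K(x)$ if and only if
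$$
\Res_{\sigma,x} \left( g'g'' \, \Phi \, \omega_{\sigma'} \omega_{\sigma''} \right) = 0
$$
for all $\sigma$, all $g' \in \BC[z_{X'}]$ and all $g'' \in \BC[z_{X''}]$. As a functional of $\Phi$, the left-hand side is the tensor product of
$$
F' \mapsto \Res_{\sigma',x'}(g'F'\omega_{\sigma'}) \qquad \text{and} \qquad F'' \mapsto \Res_{\sigma'',x''}(g''F''\omega_{\sigma''})
$$
By definition, functionals of these two kinds span the duals of $M(x')$ and $M(x'')$. Since every pair $(\sigma',\sigma'')$ arises from some $\sigma$, the map \eqref{eqn:map} induces an isomorphism
$$
M(x') \otimes M(x'') \xrightarrow{\sim} M(x)
$$
Finally, $x'$ and $x''$ have no coordinate in common, so $W(x) = W(x') \times W(x'')$. This group fixes $Z$, so the isomorphism is equivariant. Take invariants and apply \eqref{eqn:local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\br = \ord \bpsi$. Then $\prod_s z_s^{r_{i_s}} \psi_{i_s}(z_s)$ is a unit at $0$, so by (R1) the condition $F \in K(0)$ is equivalent to \eqref{eqn:nu}. Hence \eqref{eqn:local} gives
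$$
\omu^{\bpsi}_{\bzero_{\bn-\bm}} = \onu^{\br}_{\bn-\bm}
$$
and \eqref{eqn:main} is the case $\bx' = \by$, $\bx'' = \bzero_{\bn-\bm}$ of Theorem \ref{thm:unlinked}. Every $\bx \in \BC^{\bn}$ is uniquely of the form $(\by,\bzero_{\bn-\bm})$ with $\by \in (\BC^*)^{\bm}$, and its zero coordinates contribute the factor $[-(\bn-\bm)]$ to \eqref{eqn:character}. Summing over $\bx$ yields \eqref{eqn:main series}.
\end{proof}

\noindent Note that for $\bx \in (\BC^*)^{\bn}$, the last expression in \eqref{eqn:local} is the explicit formula for $\omu^{\bpsi}_{\bx}$ which accompanies the theorem in \cite[Subsection 5.9]{NCat}.

\section{Simple modules}
\label{sec:simple}

\subsection{The statement}

The known factorization for $L(\bpsi)$ can be obtained in the same way, by applying Lemma \ref{lem:sandwich} to both arguments of the pairing. Define $J^{\br}_{\bn}$ like $J(\bpsi)_{\bn}$, with $z^{-r_i}$ in place of $\psi_i(z)$, and let $\nu^{\br}_{\bn} = \dim (\CS_{<0|-\bn}/J^{\br}_{\bn})$.

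\begin{theorem}
\label{thm:simple}
Theorems \ref{thm:main} and \ref{thm:unlinked} remain true with $L$, $\mu$, $\nu$ in place of $\oL$, $\omu$, $\onu$.
\end{theorem}

\subsection{A bilinear form}

For $E = \sum_\sigma g_\sigma \zeta_\sigma$ and $F$ in $\CT_X$, put
$$
\beta(E,F) = \sum_\sigma \int_\sigma g_\sigma F \omega_\sigma
$$
This does not depend on the choice of the Laurent polynomials $g_\sigma$, by the following argument (cf. \cite[Proposition 2.8]{Nqt}). For any two total orders, we have
$$
\zeta_\tau \omega_\sigma = \zeta_\sigma \omega_\tau = \prod_{s \in X} \frac {\psi_{i_s}(z_s)}{z_s} \prod_{s <_\sigma t \text{ and } s <_\tau t} \frac {\zeta(s,t)}{\zeta(t,s)}
$$
and each factor has the same expansion on the contours of $\int_\sigma$ and $\int_\tau$. Therefore, $\beta(E,h\zeta_\tau) = \int_\tau hE\omega_\tau$ for all $h \in \BC[z_X^{\pm 1}]$, which depends only on $E$.

\medskip

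\noindent The form $\beta$ is $W_X$-invariant, and $\beta(gE,F) = \beta(E,gF)$ for all polynomials $g$. Define $\CE_X \subset \CT_X$ like $\CF_X$, with $v_Y \geq 0$ in place of $v_Y > 0$, and let $\CE_X^\perp$ be its orthogonal in $\CF_X$. Since $\Sym \CE_X = \CS_{\geq 0|\bn}$, Lemma \ref{lem:integral} gives the following analogue of \eqref{eqn:invariants}:
\begin{equation}
\label{eqn:invariants simple}
L(\bpsi)_{\bn} = \left( \CF_X / \CE_X^\perp \right)^{W_X}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:simple}]
The $\BC[z_X]$-module $\CE_X$ is contained in $V^{-1}\BC[z_X]$, so it is finitely generated. Thus, for large enough $k$, every $E \in \CE_X$ can be written with all $g_\sigma \in (\prod_s z_s)^{-k}\BC[z_X]$. The integrands of $\beta$ on $\CE_X \times \CF_X$ then have a common denominator. Choose $\Sigma$, $N$ and $\epsilon_x$ for this denominator as in the proof of Lemma \ref{lem:local}, with $\epsilon_x = 0$ for $x \notin \Sigma$. Then
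$$
\beta_x(E,F) := \sum_\sigma \Res_{\sigma,x}(g_\sigma F \omega_\sigma) = \beta(\epsilon_x E,F) \qquad \text{and} \qquad \beta = \sum_x \beta_x
$$
As $k$ may be taken arbitrarily large, $\beta_x$ is also independent of the choice of the $g_\sigma$. Let $\tM(x)$ be the quotient of $\CF_X$ by the $\beta_x$-orthogonal of $\CE_X$. Exactly as in Lemma \ref{lem:local}, it is finite-dimensional and killed by $\fm_x^N$, we have $\CF_X/\CE_X^\perp \cong \bigoplus_x \tM(x)$, and \eqref{eqn:invariants simple} gives $\mu^{\bpsi}_{\bx} = \dim \tM(x)^{W(x)}$.

\medskip

\noindent Now let $x = (x',x'')$ be unlinked. As before, $\Phi \mapsto Z\Phi$ maps $\CF_{X'} \otimes \CF_{X''}$ onto $\tM(x)$. Put $\bar Z = \prod_{s \in X', \, t \in X''} \zeta(t,s)$. The proof of Lemma \ref{lem:sandwich}, with $\geq$ in place of $>$ and with $X'$ and $X''$ interchanged, shows that
$$
\bar Z D \cdot \CE_X \subseteq \bar Z \cdot (\CE_{X'} \otimes \CE_{X''}) \subseteq \CE_X
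$$
The polynomial $\bar Z D$ acts invertibly on $\tM(x)$. Hence $Z\Phi$ vanishes in $\tM(x)$ if and only if it is $\beta_x$-orthogonal to $\bar Z \cdot (\CE_{X'} \otimes \CE_{X''})$. If $\sigma$ is $\sigma''$ followed by $\sigma'$, then $\bar Z \zeta_{\sigma'}\zeta_{\sigma''} = \zeta_\sigma$ and $Z\omega_\sigma = \omega_{\sigma'}\omega_{\sigma''}$, so
$$
\beta_x \left( \bar Z E'E'', ZF'F'' \right) = \beta_{x'}(E',F') \, \beta_{x''}(E'',F'')
$$
Thus $\tM(x') \otimes \tM(x'') \cong \tM(x)$, and taking invariants gives $\mu^{\bpsi}_{(\bx',\bx'')} = \mu^{\bpsi}_{\bx'} \mu^{\bpsi}_{\bx''}$.

\medskip

\noindent It remains to show that $\mu^{\bpsi}_{\bzero_{\bn}} = \nu^{\br}_{\bn}$ for $\br = \ord \bpsi$. We have only used that the $\psi_i$ are rational, so everything above also applies to the tuple $(z^{-r_i})_{i \in I}$. The integrands for this tuple and for $\bpsi$ differ by the same unit at $0$ for all $\sigma$. By (R1), this unit may be replaced by a Taylor polynomial, which acts invertibly on $\tM(0)$. So the two tuples have the same module $\tM(0)$. For $(z^{-r_i})_{i \in I}$, the induction in (R2) encounters no pole other than $x = 0$. Therefore $\nu^{\br}_{\bn} = \dim \tM(0)^{W_X} = \mu^{\bpsi}_{\bzero_{\bn}}$.
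\end{proof}

\end{document}
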